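\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace,algorithm}
\usepackage[noend]{algorithmic}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\BD}{\textsc{BufferedDescent}\xspace}
\newcommand{\DD}{\textsc{DeflatedDescent}\xspace}
\newcommand{\BSh}{\textsc{BalancedShrink}\xspace}
\newcommand{\Boost}{\textsc{BoostedShrink}\xspace}
\newcommand{\Paragraph}[1]{\paragraph*{\sffamily\textbf{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\title{Optimal Budgets for Online Kernel Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, up to logarithmic factors, how many past examples an online kernel regression algorithm must keep.
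For an arbitrary bounded kernel, known algorithms that keep $B$ of the $T$ examples have regret $O(\sqrt T+T/\sqrt B)$. They reach the optimal $O(\sqrt T)$ only when $B$ is linear in $T$.
We show that the minimax regret against an oblivious adversary is $\tilde\Theta(\sqrt T+T/B^{2/3})$.
In particular, optimal regret is possible for every kernel with $\tilde O(T^{3/4})$ stored examples and $\tilde O(T^{7/4})$ total time.
If the eigenvalues of the kernel matrix decay as $Tj^{-p}$, the minimax regret is $\tilde\Theta(T^{1/(p+1)}+T/B^{2p/3})$, and for every $p$ the optimal regret is attained in $o(T)$ amortized time per round.
Like Sparse Frequent Directions, the algorithm buffers sparse updates and compresses each full buffer by a randomized shrink whose error is small in spectral norm.
The lower bound applies to all learners that access examples through kernel evaluations.
\end{abstract}

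\section{Introduction}
Kernel methods represent a predictor as a weighted sum of kernel functions centered at training examples.
This makes them easy to train online. A learner sees an example, predicts its label, and then adds one term to the sum.
The resulting predictions compete with every function of bounded norm, with no statistical assumption on the data.

The difficulty is that the sum keeps growing.
After $T$ rounds, kernel gradient descent stores $T$ examples and spends $T$ kernel evaluations on each prediction.
The kernel ridge forecaster, which has smaller regret when the spectrum decays, spends $O(T^2)$ time per round.
The usual remedy, going back to Crammer, Kandola and Singer~\cite{CKS03}, is to impose a \emph{budget} $B$ on the number of stored examples.

Many budgeted algorithms exist. They either discard examples or project them on a dictionary.
For a general kernel, however, none of them is known to keep the optimal regret with a sublinear budget.
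Existing positive results need the eigenvalues of the kernel matrix to decay quickly~\cite{JGR19,LL23}, and the smallest sufficient budget has remained unknown even in that case.

This paper resolves the question for the squared loss.
Our algorithm resembles Sparse Frequent Directions, the matrix sketch of Ghashami, Liberty and Phillips~\cite{GLP16}.
That sketch keeps incoming rows in their cheap sparse form until a buffer fills. It then shrinks the buffer by a randomized procedure that only has to be accurate in spectral norm.
We buffer and shrink the updates of gradient descent.
Earlier budgeted algorithms pay for compression through the norm of the error it creates.
For smooth losses we show that it suffices to pay for the spectral norm of the error's covariance, which can be smaller than its trace by a factor of about $B$.
A matching lower bound shows that nothing better is possible.

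\subsection{Model and Notations}
Let $k$ be a positive semidefinite kernel with reproducing kernel Hilbert space $\mathcal H$.
In round $t=1,\dots,T$ the learner receives $x_t$, predicts $\hat y_t$, and then sees $y_t\in[-1,1]$.
The sequence is arbitrary, but it is fixed before the learner tosses its coins.
The learner accesses examples only by evaluating $k$.
It has \emph{budget} $B$ if it never retains more than $B$ past examples, and it evaluates $k$ only on retained examples and the current one.
Its regret against $f\in\mathcal H$ is
\[
\mathrm{Reg}(f)=\sum_{t}(\hat y_t-y_t)^2-\sum_t(f(x_t)-y_t)^2 .
\]

We write $\phi_t=k(x_t,\cdot)$, so that $f(x_t)=\ip{f}{\phi_t}$.
The kernel matrix $K=(k(x_s,x_t))_{s,t\le T}$ has eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$, and
$D(\lambda)=\ln\det(I+K/\lambda)$.
A sequence is \emph{$p$-regular} if $k(x_t,x_t)\le1$ for all $t$ and $\sigma_j\le Tj^{-p}$ for all $j$.
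When $p=1$ the second condition follows from the first, so this is the case of an arbitrary bounded kernel.
The minimax regret with budget $B$ is
\[
R_p(T,B)=\inf_{\text{learners}}\ \sup_{p\text{-regular sequences}}\ \max_{\|f\|\le1}\ \E\,\mathrm{Reg}(f),
\]
where the supremum also ranges over kernels.

The nearest point to $a$ in $[-Y,Y]$ is $\clip_Y(a)$.
Running times count arithmetic operations and kernel evaluations at unit cost.
Constants may depend on $p$, and $\tilde O$ and $\tilde\Theta$ hide powers of $\log T$.

\section{Budgeted Kernel Learning Prior Art}
Without a budget, the optimal regret is of order $T^{1/(p+1)}$. It is attained by gradient descent~\cite{Zin03} for $p=1$ and by the kernel ridge forecaster~\cite{GKV04,JGR19} for $p>1$.
Work on reducing the cost of kernel expansions falls into three groups.

\Paragraph{Removal techniques}
These drop a stored example whenever the budget is exceeded.
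Examples are the Forgetron~\cite{DSS08}, the randomized budget Perceptron~\cite{CCG07}, and bounded online gradient descent~\cite{ZWW12}.
The last has regret $O(\sqrt T+T/\sqrt B)$, the best bound we know of for a general kernel.
That rate cannot be improved for general Lipschitz losses~\cite{LL22}, nor by deterministic learners (Section~\ref{sec:det}).

\Paragraph{Projection techniques}
These maintain a dictionary of examples and learn in its span~\cite{EMM04,OKC09,CLV17}.
For $p$-regular sequences, J\'ez\'equel, Gaillard and Rudi~\cite{JGR19} obtain regret $\tilde O(T^{1/(p+1)}+TB^{-(p-1)/2})$.
This is optimal once $B$ is about $T^{2p/(p^2-1)}$, which is sublinear only for $p>1+\sqrt2$.
Li and Liao~\cite{LL23} ask for optimal regret at $o(T)$ cost per round. Their first-order method achieves this for $p>4$, and their second-order method for $p\ge10$.
Subspace approximations have recently been used for dynamic regret as well~\cite{RK26}.
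Random features~\cite{LHW16} avoid storing examples, but they need an explicit integral representation of the kernel and so lie outside our model.

\Paragraph{Thinning techniques}
These compress a sum of kernel functions by halving it repeatedly with low-discrepancy signs~\cite{KL19,DM24,SDM22}.
A fast way to choose the signs is the self-balancing walk of Alweiss, Liu and Sawhney~\cite{ALS21}. It was brought to kernels by Dwivedi and Mackey~\cite{DM24} and to streaming attention in~\cite{KSH25}.
Our shrink step is this walk, and we claim no novelty for it or for its use inside a merge-and-reduce scheme.
The new ingredients are the regret analysis when the compressed sum feeds back into the gradients, its combination with a dictionary, and the lower bound.

\subsection{Main Results}
\begin{theorem}[main result]\label{thm:main}
For every $p\ge1$ there are constants $c,C>0$ such that, for all large $T$ and all $C\log T\le B\le T$,
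\[
c\left(T^{\frac1{p+1}}+\frac{T}{(B\log T)^{2p/3}}\right)\ \le\ R_p(T,B)\ \le\ C\left(T^{\frac1{p+1}}+\frac{T\log T}{B^{2p/3}}\right).
\]
\end{theorem}

Thus the smallest budget that gives optimal regret is $\tilde\Theta(T^{3/(2p+2)})$, which is the optimal regret raised to the power $3/2$.
It is sublinear for every $p$, and its exponent is below that of~\cite{JGR19} for every $p>1$.

For $p=1$ the algorithm runs in expected time $O(TB)$ and applies to every smooth convex Lipschitz loss, such as the logistic loss.
So regret $O(\sqrt T)$ is possible for any bounded kernel in total time $\tilde O(T^{7/4})$.
For every $p>1$, a second choice of parameters gives the optimal regret $R=T^{1/(p+1)}$, up to a constant, in expected amortized time $\tilde O(R^2+\sqrt{TR})=o(T)$ per round.

The upper bound is proved in Section~\ref{sec:bd} for $p=1$ and in Section~\ref{sec:dd} for $p>1$. The lower bound is proved in Section~\ref{sec:lb}.
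It concerns a budget that holds in every round, and we do not claim that the amortized running times are optimal.
The paper is theoretical and reports no experiments.

\section{Preliminaries}
This section recalls a related sketching design and the two learners that we build on.

\subsection{Sparse Frequent Directions}
Frequent Directions~\cite{Lib13} summarizes a matrix $A$ by $\ell$ rows, with spectral-norm error $O(\|A\|_F^2/\ell)$ in the covariance $A^TA$.
The sparse variant~\cite{GLP16} rests on three observations.
First, rows can wait in a buffer until there are enough of them to pay for a shrink.
Second, the analysis needs only a few properties of the shrink, chiefly a spectral bound, so a randomized approximation will do.
Third, a shrink that sometimes fails can be checked and repeated.

All three have analogues in our algorithm. Our rows are the vectors $g_t\phi_t\in\mathcal H$, where $g_t$ is a scalar, and each is sparse in the sense that it involves one example.
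The shrink of~\cite{GLP16} does not apply directly, because each of its output rows involves the whole buffer.
We need one that returns rescaled input rows and preserves their sum.

\subsection{Gradient Descent and the Ridge Forecaster}
The next two facts are deterministic. They hold even if each term of the sequence depends on earlier predictions.

\begin{fact}[\cite{Zin03}]\label{fact:gd}
Let $f_t=-\eta\sum_{s<t}g_s\phi_s$. For every $f$,
\[
\sum_tg_t\ip{f_t-f}{\phi_t}\le\frac{\|f\|^2}{2\eta}+\frac\eta2\sum_tg_t^2\|\phi_t\|^2 .
\]
\end{fact}

\begin{fact}[\cite{Vov01,AW01}]\label{fact:vaw}
Given vectors $a_t\in\R^m$ and labels $|\tilde y_t|\le Y$, the Vovk--Azoury--Warmuth (VAW) forecaster predicts
$\hat h_t=a_t^T(\lambda I+\sum_{s\le t}a_sa_s^T)^{-1}\sum_{s<t}\tilde y_sa_s$.
It takes $O(m^2)$ time per round, and for every $v$,
\[
\sum_t(\hat h_t-\tilde y_t)^2-\sum_t(\ip{v}{a_t}-\tilde y_t)^2\le\lambda\|v\|^2+Y^2\ln\det\Big(I+\frac1\lambda\sum_ta_ta_t^T\Big).
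\]
\end{fact}

We call a convex loss $\ell:\R\to\R$ \emph{$(G,\beta)$-smooth} if $|\ell'|\le G$ and $\ell'$ is $\beta$-Lipschitz.
Such a loss satisfies~\cite[Theorem 2.1.5]{Nes04}
\begin{equation}\label{eq:coco}
\ell(a)-\ell(u)\le\ell'(a)(a-u)-\frac{(\ell'(a)-\ell'(u))^2}{2\beta}.
\end{equation}
For $|y|\le Y$, let $\ell_{y,Y}(a)$ equal $(a-y)^2$ on $[-Y,Y]$ and continue along the tangent lines outside that interval.
This loss is $(4Y,2)$-smooth, and for all $a$,
\begin{equation}\label{eq:huber}
(\clip_Y(a)-y)^2\le\ell_{y,Y}(a)\le(a-y)^2 .
\end{equation}

\section{Buffered Descent}\label{sec:bd}
\BD (Algorithm~\ref{alg:bd}) is gradient descent in which the sum of past gradients is stored in a series of buffers.
Buffer $A_i$ holds rows of norm at most $W_i$.
When it has $2b$ rows, they are replaced by $b$ rows in the next buffer.

\begin{algorithm}[H]
\caption{\BD}\label{alg:bd}
\begin{algorithmic}
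\STATE \textbf{Input}: horizon $T$, bounds $\kappa$ and $G$, step size $\eta$, integer $b\ge1$
\STATE $W_i=2^iG\kappa/T$ and $A_i=\emptyset$ for $i=0,1,2,\dots$
\FOR{$t=1,2,\dots$}
\STATE predict $\hat y_t=-\eta\ip{F_t}{\phi_t}$, where $F_t$ is the sum of all rows in all buffers
\STATE receive $\ell_t$ and set $g_t=\ell_t'(\hat y_t)$
\STATE append $g_t\phi_t$ to $A_i$, for the least $i$ with $G\|\phi_t\|\le W_i$
\WHILE{some buffer has at least $2b$ rows}
\STATE let $A_i$ be the first such buffer, and remove its $2b$ oldest rows $A'$
\STATE append $\Boost(A',W_i)$ to $A_{i+1}$
\ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

\BSh pairs the rows and keeps one row of each pair, doubled. It biases each choice against the error accumulated so far, and it reports failure if the required bias is too large.
\Boost repeats it until it succeeds.

\begin{algorithm}[H]
\caption{\BSh}
\begin{algorithmic}
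\STATE \textbf{Input}: rows $v_1,\dots,v_{2b}$ of norm at most $W$
\STATE $c=8W^2\ln(4b)$, \; $w_0=0$
\FOR{$j=1,\dots,b$}
\STATE $d_j=v_{2j-1}-v_{2j}$
\STATE \textbf{if} $|\ip{w_{j-1}}{d_j}|>c$ \textbf{return} \textsc{Fail}
\STATE draw $\epsilon_j\in\{-1,1\}$ with mean $-\ip{w_{j-1}}{d_j}/c$
\STATE $w_j=w_{j-1}+\epsilon_jd_j$, \; $v_j'=(1+\epsilon_j)v_{2j-1}+(1-\epsilon_j)v_{2j}$
\ENDFOR
\STATE \textbf{return} $v_1',\dots,v_b'$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{\Boost}
\begin{algorithmic}
\STATE \textbf{Input}: a set $A'$ of $2b$ rows of norm at most $W$
\STATE run $\BSh(A',W)$ with fresh coins until it does not fail
\STATE \textbf{return} its output
\end{algorithmic}
\end{algorithm}

The guarantee is as follows. Its proof occupies the three subsections below.

\begin{theorem}\label{thm:bd}
Fix at most $T$ vectors $\phi_t$ of norm at most $\kappa$ in a Hilbert space, and fix $(G,\beta)$-smooth losses $\ell_t$.
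Let $V\ge\max(\kappa^2,\sum_t\|\phi_t\|^2)$.
\BD retains at most $B=2b(2\log_2T+3)$ of the vectors and runs in expected time $O(TB)$.
For every $f$,
\[
\E\sum_t\ell_t(\hat y_t)-\sum_t\ell_t(\ip{f}{\phi_t})\le\frac{\|f\|^2}{2\eta}+\frac{\eta G^2V}{2}+90\,\beta\eta^2G^2\,\frac{TV^2\ln(4b)}{b^2}.
\]
\end{theorem}

For a bounded kernel take $\kappa=1$ and $V=T$. Given a budget $C\log T\le B\le T$ and a norm bound $U$, take $b=\Theta(B/\log T)$ and
\[
\eta=\min\left\{\frac{U}{G\sqrt T},\ \frac1T\Big(\frac{U^2b^2}{\beta G^2\ln(4b)}\Big)^{1/3}\right\}.
\]
The regret against every $\|f\|\le U$ is then
\[
O\left(GU\sqrt T+T\Big(\frac{\beta G^2U^4}{B^2}\Big)^{1/3}\log T\right).
\]
Running the algorithm on the losses $\ell_{y_t,1}$ and clipping its predictions gives, by~\eqref{eq:huber}, the upper bound of Theorem~\ref{thm:main} for $p=1$.

\subsection{Success Probability}
The error of a shrink is $w=\sum_jv_j'-\sum_jv_j$, which equals $w_b$.
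We need three properties of \Boost.
\begin{itemize}
\item Property 1: It returns $b$ rows, each equal to twice an input row.
\item Property 2: $\E w=0$.
\item Property 3: $\E\ip{w}{\theta}^2\le40\,W^2\ln(4b)\,\|\theta\|^2$ for every $\theta$.
\end{itemize}
If the rows of $A'$ have norm close to $W$, Property 3 says that the covariance of $w$ has spectral norm $\tilde O(\|A'\|_F^2/b)$. This is the form of the Frequent Directions bound.
The next lemma is essentially from~\cite{ALS21,DM24}; we prove it for completeness.

\begin{lemma}\label{lem:shrink}
\BSh fails with probability at most $1/2$, and \Boost has Properties 1--3.
\end{lemma}
\begin{proof}
Let $\mathcal E_j$ be the event that the first $j$ steps do not fail. We claim that for all $\theta$,
\begin{equation}\label{eq:mgf}
\E\big[1_{\mathcal E_j}e^{\ip{\theta}{w_j}}\big]\le e^{c\|\theta\|^2/2}.
\end{equation}
This is clear for $j=0$. For $j\ge1$ put $s=\ip{\theta}{d_j}$.
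If step $j$ is executed, Hoeffding's lemma gives $\E[e^{s\epsilon_j}\mid\text{past}]\le\exp(-s\ip{w_{j-1}}{d_j}/c+s^2/2)$.
Apply the induction hypothesis to the vector $\theta-sd_j/c$. It bounds the left side of~\eqref{eq:mgf} by
\[
\exp\Big(\frac{s^2}2+\frac c2\Big\|\theta-\frac{sd_j}c\Big\|^2\Big)
=\exp\Big(\frac c2\|\theta\|^2-\frac{s^2}2+\frac{s^2\|d_j\|^2}{2c}\Big).
\]
Since $\|d_j\|^2\le4W^2\le c$, the claim follows.

By~\eqref{eq:mgf} and the Chernoff bound, the run fails at step $j$ with probability at most $2e^{-c/(8W^2)}=1/(2b)$.
So $\Pr[\mathcal E_b]\ge1/2$.

\Boost outputs a run conditioned on $\mathcal E_b$, and Property 1 is immediate.
Negating all the signs of a successful run gives a successful run of the same probability, with error $-w$. This proves Property 2.
For a unit vector $\theta$, apply~\eqref{eq:mgf} to $\pm\theta/\sqrt c$ and use $\cosh x\ge1+x^2/2$. We get
\[
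1+\frac{\E[\ip{w}{\theta}^2\mid\mathcal E_b]}{2c}\le2\sqrt e .
\]
The conditional second moment is therefore at most $5c$, which is Property 3.
\end{proof}

\subsection{Space Usage and Runtime Analysis}\label{sec:space}
Assign \emph{weight} $W_i$ to each row of $A_i$. By Property 1, the norm of a row never exceeds its weight, and a shrink preserves total weight.
The row of round $t$ enters with weight at most $G\kappa/T+2G\|\phi_t\|$.
Hence the total weight $M$ that ever enters satisfies
\begin{equation}\label{eq:mass}
M\le G\Big(\kappa+2\sum_t\|\phi_t\|\Big)\le\min\{3G\kappa T,\ 3G\sqrt{TV}\}.
\end{equation}

\begin{fact}
\BD retains at most $B=2b(2\log_2T+3)$ vectors and runs in expected time $O(TB)$.
\end{fact}
\begin{proof}
A nonempty buffer has $W_i\le M$, so $2^i\le3T^2$. Thus at most $2\log_2T+3$ buffers are ever used.
Between rounds each holds fewer than $2b$ rows, and each row is a multiple of a single $\phi_s$.

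A prediction costs $O(B)$ inner products.
A call to \BSh costs $O(b^2)$, and \Boost makes at most two calls in expectation.
Each shrink reduces the number of rows by $b$, so there are at most $T/b$ shrinks.
\end{proof}

\subsection{Regret Analysis}
Let $\xi_t=F_t-\sum_{s<t}g_s\phi_s$ be the total compression error at the start of round $t$.
We first bound its covariance and then show that only the covariance matters.

\begin{lemma}\label{lem:noise}
For every $t$ and every fixed $\theta$, $\E\ip{\xi_t}{\theta}=0$ and
\[
\E\ip{\xi_t}{\theta}^2\le180\,G^2TV\,\frac{\ln(4b)}{b^2}\,\|\theta\|^2 .
\]
\end{lemma}
\begin{proof}
The rounds and buffers at which shrinks occur depend only on the norms $\|\phi_s\|$, so they are not random.
The vector $\xi_t$ is the sum of the errors of the shrinks made so far.
By Property 2 these errors are martingale differences. Their sum has mean zero, and their covariances add.

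Weight only moves upward, and a shrink of $A_i$ moves weight $2bW_i$.
So $A_i$ is shrunk at most $M/(2bW_i)$ times, and it is never shrunk if $W_i>M/(2b)$.
For a unit vector $\theta$, Property 3 gives
\[
\E\ip{\xi_t}{\theta}^2\le40\ln(4b)\sum_{i:\,W_i\le M/(2b)}W_i^2\,\frac{M}{2bW_i}\le20\ln(4b)\,\frac{M^2}{b^2}.
\]
Now apply~\eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of the regret bound in Theorem~\ref{thm:bd}]
As in perturbed-iterate analyses~\cite{MPP17}, we compare with the uncompressed iterate $f_t=-\eta\sum_{s<t}g_s\phi_s$.
The prediction is $\hat y_t=\ip{f_t}{\phi_t}+\zeta_t$, where $\zeta_t=-\eta\ip{\xi_t}{\phi_t}$.

The gradient $g_t$ is correlated with $\zeta_t$, so the product $g_t\zeta_t$ need not have mean zero.
We therefore center the gradient at $g_t^*=\ell_t'(\ip{f}{\phi_t})$, which is not random.
By~\eqref{eq:coco},
\begin{align*}
\ell_t(\hat y_t)-\ell_t(\ip{f}{\phi_t})
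&\le g_t\ip{f_t-f}{\phi_t}+g_t^*\zeta_t+(g_t-g_t^*)\zeta_t-\frac{(g_t-g_t^*)^2}{2\beta}\\
&\le g_t\ip{f_t-f}{\phi_t}+g_t^*\zeta_t+\frac\beta2\zeta_t^2 .
\end{align*}
Sum over $t$ and take expectations.
By Fact~\ref{fact:gd}, the first terms contribute at most $\|f\|^2/(2\eta)+\eta G^2V/2$.
By Lemma~\ref{lem:noise} with $\theta=\phi_t$, the second terms have mean zero, and the third contribute at most $90\beta\eta^2G^2TV^2\ln(4b)/b^2$.
\end{proof}

\section{Decaying Spectra}\label{sec:dd}
The bound of Theorem~\ref{thm:bd} depends on the total squared norm $V$ of the features.
When the spectrum decays, a small dictionary absorbs most of that norm.
\DD (Algorithm~\ref{alg:dd}) splits $\phi_t$ into its projection $a_t$ on a dictionary and a residual $r_t$.
It runs VAW on the projections, and it runs \BD on the residuals to correct the predictions of VAW.
Below, $P_L$ is the orthogonal projection on the span of $\{\phi_s:s\in L\}$.

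\begin{algorithm}[H]
\caption{\DD}\label{alg:dd}
\begin{algorithmic}
\STATE \textbf{Input}: horizon $T$, reals $\lambda,\mu>0$, integers $m,b\ge1$
\STATE $L=\emptyset$; start VAW with parameter $\lambda$
\STATE start \BD with $\kappa=\sqrt\mu$, $G=8$, $\eta=1/\lambda$ and $b$
\FOR{$t=1,\dots,T$}
\STATE $\rho_t=\phi_t-P_L\phi_t$; add $t$ to $L$ with probability $\pi_t=\min(1,\|\rho_t\|^2/\mu)$
\STATE $a_t=P_L\phi_t$, \; $r_t=\phi_t-a_t$
\STATE \textbf{if} $|L|+\sum_{s\le t}\|r_s\|^2/\mu>m$, \textbf{halt} and predict $0$ in this and all later rounds
\STATE $h_t=\clip_1(\text{prediction of VAW on }a_t)$
\STATE $q_t=\clip_2(\text{prediction of \BD on }r_t)$
\STATE predict $\hat y_t=h_t+q_t$ and receive $y_t$
\STATE give VAW the label $\tilde y_t=2y_t-h_t$, and give \BD the loss $\ell_{y_t-h_t,\,2}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

VAW receives $a_t$ in the Gram--Schmidt basis of the dictionary. New basis vectors are orthogonal to all earlier $a_s$, so this is an ordinary run of VAW in $\R^m$.

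\begin{theorem}\label{thm:dd}
Suppose $m\ge D(\mu/e)+\ln T$. \DD has budget $B=m+2b(2\log_2T+3)$ and expected running time $O(T(B+m^2))$. For every $f\in\mathcal H$,
\[
\E\,\mathrm{Reg}(f)\le(\lambda+2\mu)\|f\|^2+9D(\lambda)+O\left(1+\frac{\mu m}{\lambda}+T\Big(\frac{\mu m}{\lambda b}\Big)^2\ln(4b)\right).
\]
\end{theorem}

\subsection{Success Probability}
The dictionary rule is an online form of adaptive sampling~\cite{DV06,BLVZ19}. The comparison with determinants below follows~\cite{DV06}.

\begin{lemma}\label{lem:dict}
Run the dictionary rule for all $T$ rounds, without halting. Then $\|r_t\|^2\le\mu$ for all $t$, and for every $f$,
\[
\E\sum_t\ip{f}{r_t}^2\le\mu\|f\|^2,
\qquad
\E\exp\Big(|L|+\frac1\mu\sum_t\|r_t\|^2\Big)\le e^{D(\mu/e)} .
\]
\end{lemma}
\begin{proof}
If $t\in L$ then $r_t=0$. Otherwise $\pi_t<1$, so $r_t=\rho_t$ and $\|r_t\|^2=\mu\pi_t$. This gives the first claim.

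Let $u_t=\rho_t/\|\rho_t\|$, or $u_t=0$ if $\rho_t=0$. Given the past, the expectation of $\ip{f}{r_t}^2$ is
\[
(1-\pi_t)\|\rho_t\|^2\ip{f}{u_t}^2\le\mu\pi_t\ip{f}{u_t}^2 .
\]
Hence $\E\sum_t\ip{f}{r_t}^2\le\mu\,\E\sum_{t\in L}\ip{f}{u_t}^2$.
The vectors $u_t$ with $t\in L$ are orthonormal, so this is at most $\mu\|f\|^2$.

Finally, the event $L=S$ determines every $\rho_t$ and $r_t$. On this event $\prod_{t\in S}\|\rho_t\|^2=\det K_S$, where $K_S$ is the principal submatrix indexed by $S$. Therefore
\[
\Pr[L=S]=\prod_{t\in S}\pi_t\prod_{t\notin S}(1-\pi_t)\le\det(K_S/\mu)\,\exp\Big(-\frac1\mu\sum_t\|r_t\|^2\Big).
\]
The exponential moment is thus at most $\sum_Se^{|S|}\det(K_S/\mu)=\det(I+eK/\mu)$.
\end{proof}

By Markov's inequality, the algorithm halts with probability at most $e^{D(\mu/e)-m}\le1/T$.

\subsection{Space Usage and Runtime Analysis}
Each $r_s$ is a combination of $\phi_s$ and dictionary elements. The retained examples are therefore the dictionary and those of \BD, which gives the stated budget.

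We maintain the Cholesky factor of $K_L$. In $O(m^2)$ time it yields the coordinates of $a_t$, and also the coefficients in $r_s=\phi_s-\sum_{z\in L}c_{s,z}\phi_z$ for any retained $s$.

\BD works with two running vectors: the sum of its buffers, and the vector $w_j$ of a shrink in progress.
We store each such vector $F$ by its coefficients on the retained examples and by a table of the values $\ip{F}{\phi_z}$, $z\in L$.
Then each of the following takes $O(B+m^2)$ time: computing $\ip{F}{r_s}$, adding a multiple of $r_s$ to $F$, and extending the table when $L$ grows.
A round needs $O(1)$ of these operations, and each of the at most $T/b$ shrinks needs $O(b)$ in expectation.
The total is $O(T(B+m^2))$.

\subsection{Regret Analysis}
After halting, each round adds at most $1$ to the regret. These rounds contribute at most $1$ in expectation.
All sums below are over the earlier rounds, for which $\sum_t\|r_t\|^2\le\mu m$.

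Condition on the coins of the dictionary. This fixes the halting time and all of $a_t$, $r_t$ and $h_t$, so Theorem~\ref{thm:bd} applies to \BD with $V=\mu m$.
Put $e_t=y_t-h_t$ and $s_t=\ip{f}{r_t}$. The loss of the algorithm in round $t$ is $(q_t-e_t)^2$, and by~\eqref{eq:huber},
\begin{equation}\label{eq:tail}
\E\sum_t(q_t-e_t)^2\le\sum_t(s_t-e_t)^2+\frac\lambda2\|f\|^2+O\left(\frac{\mu m}\lambda+T\Big(\frac{\mu m}{\lambda b}\Big)^2\ln(4b)\right).
\end{equation}

Next let $\delta_t=h_t-\ip{f}{a_t}$. Then $f(x_t)-y_t=s_t-e_t-\delta_t$ and $\tilde y_t=h_t+2e_t$.
Using $2s_t\delta_t\le2s_t^2+\delta_t^2/2$,
\begin{align}
(s_t-e_t)^2-(f(x_t)-y_t)^2&=2(s_t-e_t)\delta_t-\delta_t^2\ \le\ 2s_t^2-2e_t\delta_t-\tfrac12\delta_t^2\notag\\
&=2s_t^2+\tfrac12\Big[(h_t-\tilde y_t)^2-(\ip{f}{a_t}-\tilde y_t)^2\Big].\label{eq:split}
\end{align}
The label $\tilde y_t$ was chosen to make this last identity hold.

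Clipping does not increase the loss of VAW. Indeed, if its prediction exceeds $1$, then $h_t=1$ and $\tilde y_t=2y_t-1\le1$; the other side is symmetric.
Since $|\tilde y_t|\le3$, Fact~\ref{fact:vaw} bounds the sum of the brackets in~\eqref{eq:split} by
\[
\lambda\|f\|^2+9\ln\det\Big(I+\frac1\lambda\sum_ta_ta_t^T\Big).
\]
Work in the finite-dimensional span of the $\phi_t$, where $a_ta_t^T\preceq2\phi_t\phi_t^T+2r_tr_t^T$.
For positive semidefinite $X$ and $Y$ we have $\ln\det(I+2X+Y)\le2\ln\det(I+X)+\operatorname{tr}Y$.
So the log-determinant above is at most $2D(\lambda)+2\mu m/\lambda$.

Now add~\eqref{eq:tail} to the sum of~\eqref{eq:split} and average over the dictionary coins.
Lemma~\ref{lem:dict} gives $2\,\E\sum_ts_t^2\le2\mu\|f\|^2$. This proves Theorem~\ref{thm:dd}. \qed

\subsection{Choice of Parameters}
Let the sequence be $p$-regular with $p>1$. For every $\nu>0$,
\[
D(\nu)\le\int_0^\infty\ln\big(1+(T/\nu)x^{-p}\big)\,dx=C_p(T/\nu)^{1/p}.
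\]

\Paragraph{Smallest budget}
Given $C\log T\le B\le T$, take $m=\lfloor B/2\rfloor$, $b=\Theta(B/\log T)$,
\[
\mu=eT\Big(\frac{2C_p}{m}\Big)^p,\qquad\lambda=\max\big\{T^{1/(p+1)},\ TB^{-2p/3}\log T\big\}.
\]
Then $D(\mu/e)+\ln T\le m$. We check that every term in Theorem~\ref{thm:dd} is $O(\lambda)$ when $\|f\|\le1$.
\begin{itemize}
\item We have $\mu=O(TB^{-p})=O(\lambda)$, and $D(\lambda)=O((T/\lambda)^{1/p})=O(\lambda)$.
\item Since $B\ge(T/\lambda)^{1/p}$, we have $\mu m/\lambda=O(B^{1-p}T/\lambda)=O((T/\lambda)^{1/p})=O(\lambda)$.
\item The last term is $O(T^3B^{-2p}\log^3T/\lambda^2)=O(\lambda)$.
\end{itemize}
This proves the upper bound of Theorem~\ref{thm:main} for $p>1$.

\Paragraph{Sublinear time}
Let $R=T^{1/(p+1)}$. Take $\lambda=\mu=R$, $m=\lceil C_p(eT/R)^{1/p}+\ln T\rceil=O(R)$ and $b=\lceil\sqrt{TR\ln T}\rceil$.
The regret is $O(R)$. The expected amortized time per round is $\tilde O(R^2+\sqrt{TR})$, which is $o(T)$ because $p>1$.

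\section{Lower Bounds}\label{sec:lb}
We prove the lower bound against a stronger learner than the model allows.
In round $t$ it knows all past examples and labels completely. Its only restriction is that, before predicting, it may see $k(x_t,x_t)$ and at most $B$ adaptively chosen values $k(x_s,x_t)$ with $s<t$.
This covers every learner with budget $B$. It also covers every predictor supported on $B$ past examples, however that predictor was computed from the past.

The hard examples reveal their label in one faint coordinate, which is hidden among slightly more than $B$ coordinates of noise.
We use the following standard facts about independent uniform unit vectors in $\R^N$; see~\cite[Theorems 5.58 and 5.39]{Ver12} for the first two. The third is concentration of measure on the sphere.

\begin{fact}\label{fact:sphere}
There are absolute constants $c_0>0$ and $C_0\ge16$ such that, if $C_0B\le N\le T$, each of the following holds with probability at least $1-2e^{-c_0N}$.
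\begin{enumerate}
\item A matrix with $B$ such rows has least singular value at least $1/2$.
\item A matrix $Z$ with $T$ such rows has $\|Z\|_2^2\le C_0T/N$.
\item The first $B$ coordinates of one such vector have norm at most $1/2$.
\end{enumerate}
\end{fact}

\subsection{A Single Round}
\begin{lemma}\label{lem:round}
Let $N\ge\max(C_0B,64)$ and $0<\tau\le1/(2N)$. Fix signs $y_1,\dots,y_n$ and unit vectors $z_1,\dots,z_n\in\R^N$, such that every matrix formed from at most $B$ of these vectors has least singular value at least $1/2$.
Let $z$ be a uniform unit vector and let $y$ be an independent uniform sign.
Any prediction $\hat y$ made from $B$ adaptively chosen values $\ip{z_s}{z}+\tau y_sy$ satisfies
\[
\E(\hat y-y)^2\ge1-63(N\tau)^2-2e^{-c_0N}.
\]
\end{lemma}
\begin{proof}
Fix the learner's coins. We may assume it asks exactly $B'=\min(B,n)$ distinct queries.
Let $u_1,\dots,u_{B'}$ be the Gram--Schmidt basis of the queried vectors, in the order asked.
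Let $\Delta$ be the vector in their span with $\ip{z_s}{\Delta}=\tau y_s$ for every queried $s$. The singular value condition gives $\|\Delta\|\le2\tau\sqrt B\le1/8$.

The answers are the numbers $\ip{z_s}{z+y\Delta}$. They carry the same information as
\[
o_i=\chi_i+y\Delta_i,\qquad\text{where }\chi_i=\ip{u_i}{z},\quad\Delta_i=\ip{u_i}{\Delta}.
\]
Gram--Schmidt is triangular, so $u_i$ and $\Delta_i$ depend only on the first $i$ queries. They are therefore functions of $o_1,\dots,o_{i-1}$.
From now on we identify $\Delta$ with $(\Delta_1,\dots,\Delta_{B'})$.

Given $y$ and $\chi_1,\dots,\chi_{i-1}$, the part of $z$ orthogonal to $u_1,\dots,u_{i-1}$ is uniform on a sphere.
Hence $\chi$ is distributed as the first $B'$ coordinates of a uniform unit vector, independently of $y$. Its density is
\[
\psi(\chi)\propto(1-\|\chi\|^2)_+^{(N-B'-2)/2}.
\]
Multiplying the successive conditional densities shows that, given $y$, the density of $o$ is $\psi(o-y\Delta)$.
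It follows that
\[
|\E[y\mid o]|=\tanh(|\Lambda|/2),\qquad\Lambda=\ln\psi(\chi)-\ln\psi(\chi+2y\Delta).
\]
The least possible value of $\E(\hat y-y)^2$ is $1-\E\tanh^2(\Lambda/2)$, so it remains to bound this expectation.

By Fact~\ref{fact:sphere}, $\|\chi\|\le1/2$ except with probability $2e^{-c_0N}$.
In that case both arguments of $\psi$ have squared norm at most $9/16$. The function $\ln(1-x)$ is $\frac{16}7$-Lipschitz on $[0,\frac9{16}]$, so
\[
|\Lambda|\le5N\big(|\ip{\chi}{\Delta}|+\|\Delta\|^2\big),
\qquad
\tanh^2(\Lambda/2)\le\tfrac{25}2N^2\big(\ip{\chi}{\Delta}^2+\|\Delta\|^4\big).
\]
Given $y$ and the earlier coordinates, $\Delta_i$ is fixed, and $\chi_i$ is symmetric with second moment at most $1/(N-B)$. Therefore
\[
\E\ip{\chi}{\Delta}^2=\sum_i\E\,\chi_i^2\Delta_i^2\le\frac{4\tau^2B}{N-B}\le4\tau^2 .
\]
Also $\|\Delta\|^4\le16\tau^4B^2\le\tau^2$. Together these give $\E\tanh^2(\Lambda/2)\le63(N\tau)^2+2e^{-c_0N}$.
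\end{proof}

\subsection{The Full Sequence}
We prove the two terms of the lower bound in Theorem~\ref{thm:main} separately. The minimax regret is then at least their average.

\Paragraph{The term that does not depend on $B$}
This argument is standard. Let $j=\lfloor T^{1/(p+1)}\rfloor$.
Present $j$ orthogonal vectors of squared norm $j^{1-p}$, each $n=\lfloor T/j\rfloor$ times, with independent uniform signs as labels. Fill any remaining rounds with zero vectors and zero labels.
The sequence is $p$-regular, and every learner has expected loss at least $jn$.

Let $Y_i$ be the sum of the labels of vector $i$, so that $\E|Y_i|\ge\sqrt{n/2}$.
Let $f$ take the value $\operatorname{sign}(Y_i)/\sqrt{2n}$ on vector $i$. Then $\|f\|^2\le j^p/(2n)\le1$, and the expected loss of $f$ is at most $jn-j+j/2$.
The expected regret is thus at least $j/2$.

\Paragraph{The term that depends on $B$}
Let $N=\lceil C_1B\ln T\rceil$, where $C_1$ is a large constant depending on $p$.
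If $N>T$, this term is $O(T^{1-2p/3})=O(T^{1/(p+1)})$ and there is nothing to prove. So assume $N\le T$, and set
\[
s=\frac{(N+1)^{-p}}{C_0},\qquad\gamma=\frac{s^{2/3}}6,\qquad\tau=\frac{\gamma^2}{sN}.
\]
Draw independent uniform unit vectors $z_t\in\R^N$ and independent uniform signs $y_t$. Use the linear kernel on
\[
x_t=\big(\sqrt{sN}\,z_t,\ \gamma y_t\big)\in\R^{N+1}.
\]
The diagonal $k(x_t,x_t)=sN+\gamma^2\le1$ is constant. The other kernel values are
$k(x_{t'},x_t)=sN(\ip{z_{t'}}{z_t}+\tau y_{t'}y_t)$, and $N\tau=s^{1/3}/36\le1/2$.

Let $Z$ have rows $z_t$. Call the sequence \emph{good} if $\|Z\|_2^2\le C_0T/N$ and every $B$ rows of $Z$ have least singular value at least $1/2$.
By Fact~\ref{fact:sphere} and a union bound, it fails to be good with probability at most
\[
\varepsilon=2(T^B+1)e^{-c_0N}\le T^{-p-2}.
\]
A good sequence is $p$-regular. Indeed, $K=sNZZ^T+\gamma^2yy^T$ has trace at most $T$ and rank at most $N+1$, and by interlacing $\sigma_j\le C_0sT=T(N+1)^{-p}$ for all $j\ge2$.

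In round $t$, condition on the earlier examples. Except with probability $\varepsilon$, they satisfy the hypothesis of Lemma~\ref{lem:round}.
Since
\[
63(N\tau)^2=\frac{63\gamma^4}{s^2}=\frac{63}{216}\,\gamma\le\frac\gamma2,
\]
the learner's expected loss in that round is at least $1-\gamma/2-2\varepsilon$.
The unit vector $f$ along the last coordinate has loss $(1-\gamma)^2\le1-\gamma$.
So the regret, averaged over the random sequence, is at least $T(\gamma/2-2\varepsilon)$.

We may assume that the learner predicts in $[-1,1]$, so its regret on any sequence is at most $4T$.
Hence some good sequence has expected regret at least $T(\gamma/2-6\varepsilon)$.
Finally $\gamma=\Theta(N^{-2p/3})=\Omega(T^{-2p/3})$, which dominates $\varepsilon$.
The regret is therefore $\Omega(T(B\log T)^{-2p/3})$, and the proof of Theorem~\ref{thm:main} is complete. \qed

\subsection{Randomization Is Necessary}\label{sec:det}
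The exponent $2/3$ cannot be reached deterministically, by a variant of an argument in~\cite{DSS08}.
Take $2B+2$ orthonormal vectors, half labeled $+1$ and half labeled $-1$.
A deterministic learner with budget $B$ makes the same prediction on every vector that it does not currently retain, since all their kernel values with the retained ones are zero.
Each label class contains such a vector. The adversary can therefore force loss at least $1$ in every round.

The normalized signed sum of the vectors has loss at most $1-1/\sqrt{2B+2}$ per round.
So every deterministic learner has regret at least $T/\sqrt{2B+2}$ on some sequence, and needs a budget linear in $T$ to achieve regret $O(\sqrt T)$.

\end{document}
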